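# The horseshoe locus of the Hénon family is convex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a variational formula for the first bifurcation parameter $a_{\rm tgc}(b)$ of the real Hénon family, valid for every Jacobian $b\ne0$. We prove that $\sqrt{a_{\rm tgc}}$ is strictly convex on $\mathbb R$, and we find the exact one-sided slopes and second derivatives of $a_{\rm tgc}$ at $b=0$. For small $b>0$ we identify the unique Lyapunov minimizing measure at the first bifurcation and prove that equilibrium measures converge to it at zero temperature. The proofs use no computer assistance.

## 1. Introduction

Let $f=f_{a,b}(x,y)=(x^2-a-by,\,x)$ with $b\neq0$. Call $f$ a *hyperbolic horseshoe* if its non-wandering set $\Omega$ is hyperbolic and $f|_\Omega$ is conjugate to the full 2-shift. Put
$$a_{\rm tgc}(b)=\inf\{a_0: f_{a,b}\text{ is a hyperbolic horseshoe for all }a>a_0\},\qquad a_{\rm tgc}(0)=2 .$$
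Let $P=(x_P,x_P)$ and $Q=(x_Q,x_Q)$, with $x_P<x_Q$, be the fixed points, and $\lambda_P,\lambda_Q$ their unstable eigenvalues. For $0<b<1$, let $E^u_z$ be the line at $z$ that is exponentially contracted by backward iteration; it is unique when it exists. For an invariant probability measure $\nu$, put $\Lambda_\nu=\int\log\|Df|E^u\|\,d\nu$.

### Previous results

Devaney and Nitecki [DN] proved $a_{\rm tgc}(b)\le\frac{5+2\sqrt5}4(1+|b|)^2$. Bedford and Smillie [BS] (for $|b|<0.06$) and Arai and Ishii [AI] (for all $b$, with computer assistance) proved that $a_{\rm tgc}$ is analytic on $\{b\ne0\}$. They also showed that the horseshoe locus is exactly $\{a>a_{\rm tgc}(b)\}$ and the maximal entropy locus is exactly $\{a\ge a_{\rm tgc}(b)\}$.

To my knowledge, the best further results are the computer-assisted theorems of Arai, Ishii and Takahasi [AIT]:

1. $9/8<a_{\rm tgc}'(0^+)<23/8$.
2. $a_{\rm tgc}$ decreases on $\{b<0\}$, increases on $\{b>0\}$, and has a corner at $0$.
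3. For small $b>0$ and $a=a_{\rm tgc}(b)$, one has $\inf_\nu\Lambda_\nu<\frac12\log\lambda_Q$. Hence, by [T], every zero-temperature accumulation point of equilibrium measures is Lyapunov minimizing, with maximal entropy among the minimizers.

The third result does not identify the minimizers or give convergence.

### New results

**Theorem A (exact slopes).** The restrictions of $a_{\rm tgc}$ to $[0,\infty)$ and $(-\infty,0]$ are analytic up to $0$, and as $b\to0^\pm$,
$$a_{\rm tgc}(b)=2+\frac{\pm12\sqrt2-1}{8}\,b+\frac{25\mp2\sqrt2+12\sqrt{4\mp2\sqrt2}}{32}\,b^2+O(b^3).$$
In particular $a_{\rm tgc}'(0^+)=1.99632\ldots$ and $a_{\rm tgc}'(0^-)=-2.24632\ldots$

Call $w\in\ell^1(\mathbb Z)$ *admissible* if $w_0=1$, $w_n<0$ for $n\ne0$, and $\Sigma:=\sum w_n>0$. Put
$$\mathcal A(w,b)=-\frac1{4\Sigma}\sum_{n\in\mathbb Z}\frac{(w_{n-1}+bw_{n+1})^2}{w_n}\in(-\infty,\infty].$$

**Theorem B (variational formula).** For every $b\neq0$,
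$$a_{\rm tgc}(b)=\min_{w\text{ admissible}}\mathcal A(w,b).$$

**Theorem C (convexity).** We have $(\sqrt{a_{\rm tgc}})''>0$ on $\{b\ne0\}$, and $\sqrt{a_{\rm tgc}}$ is strictly convex on $\mathbb R$. Hence $\{(a,b)\in\mathbb R^2:a>a_{\rm tgc}(b)\}$ is convex, and the following bounds hold and are sharp:
$$a_{\rm tgc}'(b)>\frac{12\sqrt2-1}8\quad(b>0),\qquad a_{\rm tgc}'(b)<-\frac{12\sqrt2+1}8\quad(b<0).$$

**Theorem D (the ground state).** There is $b_0>0$ such that, for $0<b<b_0$ and $a=a_{\rm tgc}(b)$, every invariant probability measure $\nu$ satisfies
$$\Lambda_\nu\ \ge\ \log|\lambda_P|+\frac b{100}\int(x-x_P)^2\,d\nu .$$
Thus $\delta_P$ is the unique Lyapunov minimizing measure. Any equilibrium measure $\nu_t$ for $-t\log\|Df|E^u\|$, $t>0$, satisfies $\int(x-x_P)^2d\nu_t\le 100\log 2/(bt)$. In particular $\nu_t\to\delta_P$ as $t\to+\infty$.

Theorems A, C and D strengthen results 1, 2 and 3 respectively. The proofs are independent of [AI] and [AIT]. We need [AI] only to know that the convex set in Theorem C, with the line $b=0$ removed, is the whole horseshoe locus.

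Constructing orbits by a contraction on sequences is an idea from the anti-integrable limit; see Sterling and Meiss [SM]. The new ingredient here is to convolve the orbit equation with a weight first, which makes the method sharp. The sign patterns of the tangency orbits in §4 were predicted in [SDM]. Formal expansions in $b$ of Hénon tangency curves go back at least to Daido [D].

## 2. A horseshoe criterion

Orbits $(x_n,x_{n-1})$ of $f$ correspond to sequences with
$$E_n(x):=x_n^2-a-x_{n+1}-bx_{n-1}=0\quad\text{for all }n.$$
Let $K$ be the set of points with bounded orbit. It is standard that $\Omega\subset K$ [DN]. For admissible $w$ put
$$c_n=\frac{w_{n-1}+bw_{n+1}}{2w_n},\qquad\text{so that}\qquad \mathcal A=\mathcal A(w,b)=-\frac1\Sigma\sum w_nc_n^2 .$$

**Proposition 1.** Let $a\ge\mathcal A$. For every $s\in\{\pm1\}^{\mathbb Z}$ there is exactly one bounded orbit with $s_n(x_n-c_0)\ge0$ for all $n$. Moreover $\Omega=K$, and $f|_K$ is a factor of the full 2-shift. If $a>\mathcal A$, then $f$ is a hyperbolic horseshoe.

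*Proof.* For $x\in\ell^\infty$, completing squares gives
$$\sum_kw_kE_{n+k}(x)=\sum_kw_k(x_{n+k}-c_k)^2-(a-\mathcal A)\Sigma. \tag{2.1}$$
The convolution on the left is the identity minus an operator of norm $1-\Sigma<1$, so it is injective on $\ell^\infty$. Hence the orbits in question are exactly the fixed points of
$$(T_sx)_n=c_0+s_n\Big((a-\mathcal A)\Sigma+\sum_{k\ne0}|w_k|(x_{n+k}-c_k)^2\Big)^{1/2}.$$
By Minkowski's inequality, $T_s$ contracts $\ell^\infty$ by the factor $\sqrt{1-\Sigma}$. So it has a unique fixed point.

The iterates $T_s^N(0)$ converge uniformly in $s$, and each of their coordinates is continuous in $s$. We obtain a continuous equivariant map from the shift onto $K$. Periodic points are therefore dense in $K$, and $K=\Omega$.

If $a>\mathcal A$, then $x_n\ne c_0$ for all $n$, so this map is a conjugacy. Let $v$ be a bounded solution of $2x_nv_n=v_{n+1}+bv_{n-1}$. Convolving with $w$ gives
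$$(x_n-c_0)v_n=\sum_{k\neq0}|w_k|(x_{n+k}-c_k)v_{n+k}.$$
By Cauchy–Schwarz, the right side has modulus at most $|x_n-c_0|\sqrt{1-\Sigma}\,\|v\|_\infty$. Hence $v=0$.

A compact invariant set on which $f$ is chain recurrent, and on which no nonzero tangent vector has a bounded full orbit, is hyperbolic ([CFS]; see [A] for this formulation). So $K$ is hyperbolic. ∎

## 3. Half-orbits

We construct the optimal weight from a tangency orbit. Let $\sigma=\pm1$ be the sign of $b$. Dividing $x_n$ by $\sqrt a$ turns the orbit equation into
$$x_n^2=1+px_{n+1}+qx_{n-1},\qquad (p,r)=\frac{(1,|b|)}{\sqrt a},\quad q=\sigma r .$$
Put $\epsilon_2=-1$, and $\epsilon_n=1$ for $n\neq2$. The sequence $(t,-u_1,u_2,u_3,\dots)$ is a forward half-orbit exactly when
$$u_0=t,\qquad u_n^2=1+pu_{n+1}+\epsilon_nqu_{n-1}\quad(n\ge1). \tag{3.1}$$

We take $(p,r)$ in a polygon $\Pi_\sigma\subset[0,\infty)^2$ and $t$ in an interval $I_\sigma$:
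$$\Pi_+:\ \ 2p+r\le\tfrac32,\ \ p+2r\le\tfrac32,\ \ p+r\le\tfrac78;\qquad I_+=[-pr/2,\,0];$$
$$\Pi_-:\ \ 2p+r\le1.42,\ \ p+2r\le1.42,\ \ p+r\le0.82;\qquad I_-=[-pr/10,\,pr/10].$$
Up to exchanging $p$ and $r$, the nonzero vertices are $(\frac34,0),(\frac58,\frac14)$ for $\Pi_+$, and $(0.71,0),(0.6,0.22)$ for $\Pi_-$. Linear inequalities in $(p,r)$ can be checked at the vertices. Note that $pr\le0.192$ on $\Pi_+$, $pr\le0.17$ on $\Pi_-$, and $pr^2\le0.1$ on both.

Let $\phi=\phi(p)$ be the positive root of $\phi^2=1+p\phi$. Then $\phi'<1$ and $\phi(\frac78)<1.53$. For $0\le p\le\frac34$,
$$1+p/2\le\phi\le1+2p/3,\qquad \phi\le1.444,\qquad p\le0.52\,\phi .$$

**Lemma 2.** System (3.1) has a unique solution in the following box.

For $\sigma=+1$:
$$1\le u_1\le\phi,\qquad \sqrt{\phi(\phi-r)}\le u_2\le\phi,\qquad \phi\le u_n\le\phi(p+r)\quad(n\ge3).$$

For $\sigma=-1$: all $u_n\le\frac32$, and
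$$\phi\le u_1\le1+0.8p,\qquad \phi+0.1r\le u_2\le1.31+0.45p,$$
$$\phi-1.05r\le u_3\le\phi,\qquad \phi-0.75r\le u_n\le\phi\quad(n\ge4).$$

The solution is an analytic $\ell^\infty$-valued function of $(p,r,t)$, up to the boundary of the domain.

*Proof.* We first check that the map given by the positive square roots of the right sides of (3.1) preserves the box.

*Case $\sigma=+1$.* In the box,
$$u_2\ge p+\tfrac12,\qquad u_2^2\ge1.7p\phi\ge(1.8p)^2,\qquad 4pr\le u_2. \tag{3.2}$$
The first inequality follows from $(p-r)\phi\ge(p-\frac12)(p+\frac32)$. To see this for $p\le\frac12$, use $p-r\ge\frac32(p-\frac12)$ and $\frac32\phi\le p+\frac32$. For $p\ge\frac12$, use $p-r\ge3(p-\frac12)$. The second follows from $1+p/2-r\ge1.7p$, and the third from $4pr\le3p-2p^2\le p+\frac12$.

Invariance now follows from $pu_2+rt\ge0$ and $p\,\phi(p+r)-r\le p\,\phi(p)$.

*Case $\sigma=-1$.* Every right side is at most $1+0.82\cdot\frac32<\frac94$. The individual bounds are as follows.

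- For $n=1$, the right side lies in $[\phi^2,1+1.6p]$.
- For $n=2$, it is at least $\phi^2+r(\phi-1.05p)\ge(\phi+0.1r)^2$. It is at most $1+(p+r)(1+0.8p)\le1.71+1.156p\le(1.31+0.45p)^2$.
- For $n=3$, it lies between $\phi^2-r(1.31+1.2p)$ and $\phi^2$. This suffices because $1.31+1.2p+1.05^2r\le2.1(1+p/2)$.
- For $n\ge4$, it lies between $\phi^2-r(\phi+0.75p)$ and $\phi^2$. This suffices because $0.75p+0.75^2r\le\frac12(1+p/2)$.

In both boxes we have, with a uniform margin,
$$p<2u_1,\qquad 2p+r<2u_2,\qquad p+r/2<2u_3,\qquad p+r<2u_n\quad(n\ge4).$$
So the map is a contraction for the norm $\max(|u_1|,|u_2|,\frac12\sup_{n\ge3}|u_n|)$. The same inequalities show that the linearized system is invertible. Subtracting the equations at nearby parameters, they also show that the solution is locally Lipschitz in $(p,r,t)$. The implicit function theorem then gives analyticity. ∎

**Lemma 3.** There is a bounded positive sequence with $d_n=2u_n-\epsilon_{n+1}pq/d_{n+1}$ for $n\ge1$ such that, with $\theta_n=p/d_n$ and $\mu_n=r/d_n$,
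$$d_1\ge2,\qquad\theta_n\le0.3,\qquad\mu_n\le1.42 .$$
Moreover:

- If $\sigma=+1$, then $d_1\ge2u_1\ge2\sqrt{1+p^2}$ and $d_2\ge\frac{15}8u_2$. For $n\ge3$, $d_n\ge2\phi$ and $\theta_n\le0.26$.
- If $\sigma=-1$, then $1.91u_1\le d_1\le2u_1$, and $d_n\ge2u_n\ge\frac12$ for $n\ge2$. Also $\theta_n\le\frac27$ for all $n$, and $\mu_n\le0.8$ for $n\ne3$.

*Proof.* Start from $d_N=2u_N$, run the recursion downwards, and take a subsequential limit as $N\to\infty$.

Let $\sigma=+1$. For $n\ge3$ we have $u_n^2\ge\phi^2+r/2$, so $2u_n\ge2\phi+r/3$. Since $pr/(2\phi)\le0.26r$, the bound $d_n\ge2\phi$ propagates. The rest follows from (3.2) and
$$u_1^2\ge1+p^2+p(1-r^2)/2. \tag{3.3}$$

Let $\sigma=-1$. The recursion gives $d_n\ge2u_n$ for $n\ge2$, and $2u_1-pr/2\le d_1\le 2u_1$. The rest follows from the box, using $u_n\ge1+p/2-1.05r\ge\max(\frac14,\frac74p)$ for $n\ge3$. ∎

### First derivatives

Put $W_n=\theta_1\cdots\theta_n$ and $W_0=1$. Suppose bounded sequences satisfy $2u_n\xi_n=p\xi_{n+1}+\epsilon_nq\xi_{n-1}+g_n$ for $n\ge1$. Then
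$$d_n\xi_n-\epsilon_nq\xi_{n-1}=\sum_{k\ge n}\theta_{n+1}\cdots\theta_k\,g_k, \tag{3.4}$$
because the left side $G_n$ satisfies $G_n=g_n+\theta_{n+1}G_{n+1}$.

Move $(p,r,t)$ along a line with velocity $(\alpha,-\beta,\tau)$. Differentiating (3.1) and applying (3.4) gives $\dot u_n=\xi_n+\pi_n\tau$, where $\pi_n=\prod_{k=1}^n(\epsilon_kq/d_k)$, $\xi_0=0$, and
$$d_n\xi_n=A_n\alpha-\sigma B_n\beta+\epsilon_nq\xi_{n-1}. \tag{3.5}$$
Here $A_n$ and $B_n$ are the bounded solutions of
$$A_n=u_{n+1}+\theta_{n+1}A_{n+1},\qquad B_n=\epsilon_nu_{n-1}+\theta_{n+1}B_{n+1}.$$
Summing geometric series with Lemmas 2 and 3 gives
$$0<A_n\le2.1,\qquad 0<B_n\le2.1\ \ (n\ge3),\qquad -u_1\le B_2\le-0.37,\qquad B_1=t+\theta_2B_2 .$$

Let $U=pu_1$. Then $U_p=u_1+\theta_1A_1$, $U_q=\theta_1B_1$ and $U_t=q\theta_1$. Since $\theta_1u_1\le\frac38$, we get
$$1\le U_p\le2.1,\qquad-0.15\le U_q\le0.01. \tag{3.6}$$

### Second derivatives

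Apply (3.4) to $\ddot u$, with $g_n=2(\alpha\dot u_{n+1}-\sigma\epsilon_n\beta\dot u_{n-1}-\dot u_n^2)$. This gives $\ddot U=2\alpha\dot u_1+\sum_{n\ge1} W_ng_n$. Put
$$\gamma_n=\alpha-\sigma\epsilon_{n+1}\theta_n\theta_{n+1}\beta,\qquad\eta_n=\theta_n\xi_n,\qquad\rho_n=\frac{pr}{d_nd_{n+1}} .$$
Collecting terms,
$$\tfrac12\ddot U=S+\sigma L\tau-C\tau^2, \tag{3.7}$$
where
$$S=\sum_{n\ge1}S_n,\qquad S_n=W_{n-1}\xi_n(\gamma_n-\eta_n),\qquad C=\sum_{n\ge1}\prod_{k=1}^n\theta_k\mu_k^2,$$
$$L=\mu_1\ell-\theta_1\beta,\qquad \ell=\gamma_1-2\eta_1+\sum_{n\ge2}\pm\rho_1\cdots\rho_{n-1}(\gamma_n-2\eta_n).$$
The signs in the last sum will not matter. Since $\theta_1\mu_1^2\le\frac1{80}$ and $\theta_k\mu_k^2\le\frac23$, we have $C\le\frac3{80}$.

## 4. Proofs of Theorems A and B

### The tangency curve

A tilde denotes a quantity of §3 evaluated at $(r,p,\sigma t)$ instead of $(p,r,t)$. The sequence
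$$x_0=t,\quad x_1=-u_1,\quad x_{-1}=-\sigma\tilde u_1,\qquad x_n=u_n,\quad x_{-n}=\sigma\tilde u_n\quad(n\ge2) \tag{4.1}$$
satisfies the scaled orbit equation at every $n\ne0$. It satisfies it at $n=0$ exactly when
$$H(p,r,t):=t^2+U+\tilde U=1 .$$

By (3.7), $H_{tt}>0$. Also
$$H_t=2t+q\theta_1+p\tilde\theta_1=2t+pr(\sigma/d_1+1/\tilde d_1).$$
This has a zero in $I_\sigma$, because $d_1,\tilde d_1\ge2$, and $d_1,\tilde d_1\le3$ when $\sigma=-1$. The zero is unique and analytic in $(p,r)$. Let $h(p,r)$ be the value of $H$ there. Since $h_p=U_p+\sigma\tilde U_q$ and $h_r=\tilde U_p+\sigma U_q$, (3.6) gives
$$h_p,h_r>0,\qquad \tfrac25\le h_p/h_r\le\tfrac52. \tag{4.2}$$

Clearly $h(0,0)=0$. We claim that $h>1$ on the three outer edges of $\Pi_\sigma$. By symmetry assume $r\le p$. Define the convex function
$$F(p)=p\sqrt{1+0.3p+p^2}\quad(\sigma=+1),\qquad F(p)=p\,\phi(p)\quad(\sigma=-1).$$
Then $U\ge F(p)$ when $\sigma=-1$. By (3.3), the same holds when $\sigma=+1$ and $r\le\frac58$.

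On the middle edge, $h\ge F(p)+F(r)\ge2F(\frac{p+r}2)>1.005$. On the other edge $h\ge F(p)+r$, and this decreases with $p$ along the edge because $F'<2$. So $h\ge F(\frac34)>1.002$ for $\sigma=+1$, and $h\ge F(0.71)>1.005$ for $\sigma=-1$. This proves the claim.

Every ray from the origin in the closed quadrant therefore crosses $\{h=1\}$ exactly once, transversally. So there is an analytic function $N=N_\sigma>0$ on $[0,\infty)$ with
$$h\big((1,s)/N(s)\big)=1. \tag{4.3}$$

### Proof of Theorem B

Let $a=N(|b|)^2$. Let $x^*$ be $\sqrt a$ times the sequence (4.1), taken at the zero of $H_t$. This is a bounded orbit of $f_{a,b}$. Put
$$w_0=1,\qquad w_n=-W_n,\qquad w_{-n}=-\tilde W_n\quad(n\ge1).$$
Then $\Sigma\ge1-2\cdot\frac37>0$, so $w$ is admissible. The recursions for $d_n$ and $\tilde d_n$, together with $H_t=0$ for $n=0$, say exactly that
$$2x_n^*w_n=w_{n-1}+bw_{n+1}\qquad(n\in\mathbb Z). \tag{4.4}$$
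Thus $c_n=x_n^*$, and (2.1) with $x=x^*$ and $n=0$ gives $a=\mathcal A(w,b)$.

By (4.4), $v_n=b^nw_n$ solves $2x^*_nv_n=v_{n+1}+bv_{n-1}$. It decays in both directions, because $|v_n|=\mu_1\cdots\mu_n$ and $|v_{-n}|=\tilde\mu_1\cdots\tilde\mu_n$. So $\Omega=K$ is not hyperbolic, and $a\le a_{\rm tgc}(b)$.

Proposition 1 gives $a_{\rm tgc}(b)\le\mathcal A(w',b)$ for every admissible $w'$. This proves Theorem B, and shows that
$$a_{\rm tgc}(b)=N_\sigma(|b|)^2.\qquad∎$$

### Proof of Theorem A

Both $a$ and $x^*\in\ell^\infty$ are analytic in $b$ on each closed half-line. Differentiate $E_n(x^*)=0$ once and twice in $b$, and sum against $w_n$. By (4.4), dropping the stars,
$$a'\Sigma=-\sum w_nx_{n-1},\qquad a''\Sigma=2\sum w_n\big((x_n')^2-x_{n-1}'\big).$$

At $b=0$ the equation $h=1$ reads $p\,\phi(p)=1$, so $a=2$. With $y=-\sigma\sqrt2$, the orbit is
$$x_{-2}=\sigma\sqrt{2+y},\quad x_{-1}=y,\quad x_0=0,\quad x_1=-2,\quad x_n=2\ \ (n\ge2).$$
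The weights are $w_n=-4^{-n}$ and $w_{-n}=0$ for $n\ge1$, so $\Sigma=\frac23$. Hence
$$a'=-\tfrac32\big(y+\tfrac18-\tfrac1{24}\big)=-\tfrac32y-\tfrac18 .$$

By (4.4), $2x_0=-\tilde\theta_1-b\theta_1$, which gives $x_0'=(y-1)/8$. The equations $2x_nx_n'=a'+x_{n+1}'+x_{n-1}$ and the boundedness of $x'$ give
$$x_{-1}'=-\frac{11+y}{16}-\frac{\sqrt{4+2y}}4,\quad x_1'=\frac{1+4y}8,\quad x_2'=-\frac{3+4y}8,\quad x_n'=\frac{5-4y}8\ \ (n\ge3).$$
Substituting, with $y^2=2$,
$$\frac{a''}3=\frac{47+2y}{64}+\frac{\sqrt{4+2y}}4-\frac{41}{256}-\frac{33-8y}{1024}-\frac{81-8y}{4096}-\frac{17-8y}{12288}.$$
That is, $a''=\frac{25}{16}+\frac y8+\frac34\sqrt{4+2y}$. ∎

As a check, the quadratic polynomials in Theorem A give $2.04037$ at $b=0.02$ and $2.04567$ at $b=-0.02$. These agree with the numerical tables in [AIT].

## 5. Proof of Theorem C

It suffices to show that the Hessian of $h$ is positive on nonzero vectors tangent to $\{h=1\}$. Indeed, put $z(s)=(1,s)/N(s)$. Then $N''z+2N'z'+Nz''=0$, and (4.3) gives
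$$N''\,dh(z)=N\operatorname{Hess}h(z',z'),\qquad\text{with }dh(z)>0.$$
So $N''>0$. By Theorem A the slope jumps upwards at $b=0$, and the remaining assertions follow.

By (4.2), a tangent vector is, up to sign, $(\alpha,-\beta)$ with
$$\alpha,\beta>0,\qquad \beta\le\tfrac52\alpha,\qquad\alpha\le\tfrac52\beta .$$
Put $M=\max(\alpha,\beta)$. We apply (3.7) to $\tilde U$ with the reversed velocity $(\beta,-\alpha,-\sigma\tau)$, so a tilde now also exchanges $\alpha$ and $\beta$. For every $\tau$,
$$\tfrac12\ddot H=S+\tilde S+(\sigma L-\tilde L)\tau+(1-C-\tilde C)\tau^2\ \ge\ S+\tilde S-\frac{(\sigma L-\tilde L)^2}{3.7}. \tag{5.1}$$
Since $H_t=0$, it is enough to show that the right side is positive. Throughout we use (3.5) and the bounds on $A_n$ and $B_n$.

### The case $\sigma=+1$

Here $\alpha\le\gamma_1\le1.09M$, and $0.8\alpha\le\gamma_n\le\alpha$ for $n\ge2$.

*The term $n=1$.* We have $-0.2\le B_1/d_1\le0$ and $p/d_1^2\le0.12$. Hence
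$$\xi_1\le1.05\alpha+0.2\beta,\qquad\eta_1\le0.252\alpha+0.06\beta\le0.402\alpha .$$
Also $4A_1\ge2+4p+4\theta_2\ge d_1+p$, so $\xi_1\ge(1+\theta_1)\alpha/4$. The function $\xi(\alpha-\theta_1\xi)$ increases while $\theta_1\xi\le\alpha/2$. Evaluating it at this lower bound gives $S_1\ge\alpha^2/4$.

*The term $n=2$.* We have $d_2\xi_2=A_2\alpha+|B_2|\beta-r\xi_1$, with $A_2\ge1$ and $r\xi_1\le0.79\alpha+0.15\beta$. So $0\le d_2\xi_2\le4.6\phi\alpha$. By (3.2) and Lemma 3,
$$\eta_2\le\frac{4.6}{1.7}\Big(\frac8{15}\Big)^2\alpha<0.8\alpha,\qquad p\xi_2\le2\alpha .$$
Thus $S_2\ge0$.

*The terms $n\ge3$.* Here $d_n\xi_n=A_n\alpha-B_n\beta+r\xi_{n-1}$. By induction,
$$p\xi_n\le(0.26\cdot2.1+\tfrac38\cdot2)\alpha<1.3\alpha,\qquad \xi_n\ge-\kappa\beta,\quad\text{where }\kappa=\frac{2.1}{2\phi-r}.$$
The first bound gives $\eta_n\le0.65\alpha$, so $S_n\ge0$ whenever $\xi_n\ge0$.

Next, $2\phi-r\ge\frac98+2p\ge3\sqrt p$, and $d_n\ge2\sqrt{1+p^2}\ge\sqrt{8p}$ for $n\ne2$. Hence $\theta_n\kappa\le2.1/\sqrt{72}<\frac14$ for $n\ne2$. It follows that
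$$S_n\ge-W_{n-1}\kappa\beta(\alpha+\beta/4),\qquad\sum_{n\ge3}W_{n-1}\kappa\le\frac14\cdot\frac{0.3}{0.74}<0.102 .$$
So $S\ge\alpha^2/4-0.102\,\beta(\alpha+\beta/4)$, and therefore
$$S+\tilde S\ge0.2245(\alpha^2+\beta^2)-0.204\alpha\beta\ge0.178M^2 .$$

*The mixed term.* By (3.2) and Lemma 3, $\rho_n\le\frac1{15}$ for all $n$. For $n\ge2$ we have $|\gamma_n-2\eta_n|\le\alpha+\beta/2$. So $\ell$ differs from $\gamma_1-2\eta_1\in[0.196\alpha,1.09M]$ by at most $(\alpha+\beta/2)/14$. This gives $0\le\ell\le1.2M$.

Hence $L$ and $\tilde L$ both lie in $[-0.3M,0.45M]$, and $|L-\tilde L|\le0.75M$. Since $0.75^2/3.7<0.153$, the right side of (5.1) is positive.

### The case $\sigma=-1$

*Preliminaries.* By (3.1), $\sup u_n\le\phi(p+r)$. If $p+r\le0.7$, then $h\le t^2+0.7\,\phi(0.7)<1$. So $p+r>0.7$ on the curve, and
$$u_2^2\ge1+(p+r)-1.05pr\ge1+(p+r)-0.2625(p+r)^2>(5/4)^2 .$$
Also $u_2^2-u_1^2=(u_2-\phi)(u_2+\phi-p)+rt\ge0$. Consequently
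$$d_1\le2u_1\le2u_2\le d_2,\qquad\theta_2\le0.4p,\qquad d_1d_2\ge5 .$$
It follows that $\alpha-0.115p\beta\le\gamma_1\le\alpha$, and $\alpha\le\gamma_n\le\alpha+\frac4{49}\beta\le1.21\alpha$ for $n\ge2$. Moreover $\rho_1\le0.034$, and $\rho_n=\theta_n\mu_{n+1}=\mu_n\theta_{n+1}\le0.23$ for all $n$. Put $D=\alpha+\beta$.

*The term $n=1$.* We have $A_1/d_1\ge\frac12$ and $-p/4\le B_1/d_1\le0.01$. Hence
$$0<\alpha/2-p\beta/4\le\xi_1\le1.1\alpha .$$
The function $\xi(\alpha-0.115p\beta-\frac27\xi)$ increases on this range. So $S_1\ge\frac37\alpha^2-0.24p\alpha\beta$.

*Bounds on the other $\xi_n$.* From $d_2\xi_2=A_2\alpha+B_2\beta+r\xi_1$ we get
$$-\beta/2\le\xi_2\le1.2\alpha,\qquad\theta_1\xi_2\ge-\theta_2u_1\beta/d_1\ge-0.21p\beta .$$
For $n\ge3$,
$$0\le d_n\xi_n+r\xi_{n-1}\le2.1D. \tag{5.2}$$
Thus $-0.25\alpha\le p\xi_3\le0.6D+0.102\beta\le0.68D$, using $\beta\le\frac57D$. For $n\ge4$ we have $2.1p\le0.68(2+p-2.5r)\le0.68(d_n-r)$. By induction, $p|\xi_n|\le0.68D$ for all $n\ge3$. Therefore
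$$\sum_{n\ge3}W_n\xi_n^2\le\frac{(0.68D)^2}{d_1d_2}\sum_{j\ge1}\Big(\frac27\Big)^j\le0.037D^2 .$$
This bounds the quadratic parts of the terms $S_n$, $n\ge3$.

*The linear parts and $S_2$.* Write $\xi^\pm$ for positive and negative parts. By (5.2), $\xi_n^-\le\mu_n\xi_{n-1}^+$ for $n\ge3$. So
$$W_{n-1}\gamma_n\xi_n^-\le\rho_{n-1}\gamma_nW_{n-2}\xi_{n-1}^+\le0.28\alpha\,W_{n-2}\xi_{n-1}^+ .$$
For $n\ge4$ this is absorbed by $W_{n-2}\gamma_{n-1}\xi_{n-1}^+$. For $n=3$ it vanishes unless $\xi_2>0$, and then it is absorbed by $S_2$, because $\gamma_2-\eta_2\ge0.65\alpha$.

The only remaining negative contribution is $S_2$ when $\xi_2<0$. In that case
$$S_2\ge-0.21p\beta\big(\alpha+\tfrac4{49}\beta+\tfrac17\beta\big)\ge-0.21p\alpha\beta-0.034\beta^2 .$$
Altogether, $S\ge\frac37\alpha^2-0.45p\alpha\beta-0.034\beta^2-0.037D^2$. Since $p+r\le0.82$,
$$S+\tilde S\ge0.32(\alpha^2+\beta^2)-0.517\alpha\beta\ge0.111M^2 .$$

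*The mixed term.* We have $0\le\gamma_1-2\eta_1\le M$. For $n\ge2$ we have $|\eta_n|\le1.36D$, so $|\gamma_n-2\eta_n|\le6.6M$. Since $6.6\cdot0.034/0.77<0.3$, we get $-0.3M\le\ell\le1.3M$. Hence
$$-(0.15r+0.5p)M\le L\le0.65rM,\qquad |L+\tilde L|\le0.65(p+r)M\le0.533M .$$
Since $0.533^2/3.7<0.077$, the right side of (5.1) is positive. ∎

## 6. Proof of Theorem D

Let $b>0$ be small. By Theorem A, $a=a_{\rm tgc}(b)=2+(\frac3{\sqrt2}-\frac18)b+O(b^2)$, analytically in $b$. We keep $x^*$ and $w$ from §4; other notation is local to this section. All $O(\cdot)$ and $o(1)$ terms are uniform as $b\to0$.

### Step 1. Coordinates

The implicit function theorem gives holomorphic functions $g_\pm\approx\pm2$ on $\{|y|<4\}$, analytic in $b$, with $g_\pm(y)^2=a+g_+(g_\pm(y))+by$. To first order,
$$g_+=2+b\Big(\frac1{\sqrt2}+\frac18+\frac y4\Big)+O(b^2),\qquad g_-=-g_++\frac b4+O(b^2).$$
Put $X=2(2x-g_+-g_-)/(g_+-g_-)$ and $\rho=\sqrt{4-X^2}$. The map $f$ sends $\{X=\pm2\}$ into $\{X=2\}$, which is the local stable manifold of $Q$. So in the coordinates $(X,y)$,
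$$f(X,y)=\big(X^2-2+b(4-X^2)m,\ X+bk\big),$$
with $m$ and $k$ analytic in $(X,y,b)$. Substituting the expansions of $g_\pm$ gives, at $b=0$,
$$k_0=\frac18+\frac{X(y+2\sqrt2)}8,\qquad m_0=\frac X8-\frac{y+\sqrt2}4 .$$

Bounded orbits satisfy $|x_n|\le x_Q=2+O(b)$. If $|X|>2$, then $X\circ f-2\ge3(|X|-2)$. So $|X|\le2$ on $K$. The orbit $x^*$ stays near $X=2$ from time $2$ on, so the same expansion forces $X=2$ there. Hence $X=-2$ at the point $(x_1^*,x_0^*)$.

### Step 2. An invariant convex set

For $j\le0$ put $l_j(x,y)=bw_j(y-x^*_{j-1})-w_{j-1}(x-x_j^*)$. By (4.4),
$$l_j\circ f=l_{j-1}+|w_{j-1}|(x-x^*_{j-1})^2 .$$
So the closed convex set $R=\{l_j\ge0\text{ for all }j\le0\}$ satisfies $f(R)\subset R$. It contains $K$, because $l_j(z)\ge l_{j-n}(f^{-n}z)\to0$ for $z\in K$.

A point of $R$ with $x=x_0^*$ has $y\ge x_{-1}^*$. Its image therefore has $X\le-2$.

### Step 3. Unstable curves

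Let $\mathcal F$ be the family of continuous graphs $y=Y(X)$ over $[-2,2]$ that lie in $R$, have $Y'$ locally Lipschitz on $(-2,2)$, and satisfy
$$|Y|\le3,\qquad\rho|Y'|\le3,\qquad\rho^3|Y''|\le3\ \text{ a.e.}$$
This family is compact in the uniform topology. It contains the straight segment from $(x_1^*,x_0^*)$ to $Q$.

For $Y\in\mathcal F$ write $f(X,Y(X))=(\psi(X),\chi(X))$. Then $\psi=X^2-2+be$, where $e=\rho^2m(X,Y(X))$, and
$$e'=O(1),\qquad e''=O(1/\rho),\qquad\chi'=1+O(b/\rho),\qquad\chi''=O(b/\rho^3).$$
So $\psi$ has a single critical point $X_c=O(b)$, and $\psi'^2=(4+O(b))(\psi-\psi(X_c))$.

By Step 2, $\psi\le-2$ at the unique point of the graph where $x=x_0^*$. Hence $\psi$ maps two intervals homeomorphically onto $[-2,2]$, one with $x\le x_0^*$ and one with $x\ge x_0^*$. On their interiors, $f$ multiplies the metric $|dX|/\rho$ by a factor $J$ with
$$J^2=\frac{\psi'^2}{(1-bm)(\psi+2)}\ge4-O(b). \tag{6.1}$$
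The two image graphs $Y_1=\chi\circ\psi^{-1}$ belong to $\mathcal F$. Indeed,
$$\rho(\psi)|Y_1'|=\frac{\rho|\chi'|}J,\qquad\rho(\psi)^3|Y_1''|=\frac{\rho^3|\chi''\psi'-\chi'\psi''|}{J^3},$$
and both are at most $2+O(b)$.

Given a sign sequence $s$, follow the corresponding branches from time $-n$ to time $n$, and let $n\to\infty$. Compactness yields graphs $Y_j\in\mathcal F$ with $Y_{j+1}\subset f(Y_j)$, and a bounded orbit $z_j\in Y_j$ with $s_j(x_j-x_0^*)\ge0$. By the uniqueness in Proposition 1, every orbit in $K$ arises in this way.

The Euclidean length of a tangent vector to one of these graphs is $O(|dX|/\rho)$. So by (6.1), at points of $K$ with $|X|<2$ the tangent line is $E^u$.

The inequality of Theorem D is affine in $\nu$. It holds for $\delta_Q$, since $\lambda_Q\to4$ and $|\lambda_P|\to2$. We may therefore assume $\nu\{Q\}=0$, so that $|X|<2$ almost everywhere.

The function $\log J-\log\|Df|E^u\|$ is a measurable coboundary that is bounded below. By the ergodic theorem and recurrence, its integral is zero. With $G=b^{-1}\log(J/2)$, this gives
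$$\Lambda_\nu-\log|\lambda_P|=b\int(G-G(P))\,d\nu. \tag{6.2}$$

### Step 4. The first-order potential

Define
$$\Phi(y)=\frac{2\sqrt2-y}{8(y-\sqrt2)^2},\qquad\Psi(y)=\min(\Phi(y),1)+\frac{2+y-y^2}{16}.$$
We claim that, uniformly over the points of $K$ where $G$ is defined,
$$G\ge\Psi(y)-o(1). \tag{6.3}$$

It suffices to check this along sequences with $b\to0$ and $(X,y)\to(\bar X,\bar y)$; necessarily $\bar X=\bar y^2-2$. Each graph is an image $\chi\circ\psi^{-1}$. So along a subsequence the graphs converge to $\pm\sqrt{X+2}$, with two derivatives, locally uniformly on $(-2,2)$. Let $e_0=\rho^2m_0$ along the limit graph.

Suppose $\bar X\ne0$. By (6.1), $2G=m+e'/X-e/X^2+O(b)$. On the parabola $X=y^2-2$ we have $m_0/X=\frac18-\frac1{4(y-\sqrt2)}$. It follows that
$$\frac12\Big(m_0+\frac{e_0'}X-\frac{e_0}{X^2}\Big)=-\frac{m_0}2+\frac{y(4-y^2)}{16(y-\sqrt2)^2}=\Phi(y)+\frac{2+y-y^2}{16}. \tag{6.4}$$
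So $G$ tends to the value of (6.4) at $\bar y$. This includes $\bar X=\pm2$, because the term of $e'$ containing $Y'$ is $O(\rho)$.

Suppose $\bar X=0$. Put $\Delta=-2-\psi(X_c)\ge0$ and $Z=\psi(X)-\psi(X_c)\to0$. Taylor's formula at $X_c$ and (6.1) give
$$2G=m_0+\tfrac12e_0''(0)+\frac1b\log\frac Z{Z-\Delta}+o(1).$$

- If $\bar y=-\sqrt2$, then $e_0(0)=0$, so $m_0+\frac12e_0''(0)$ is twice the limit of (6.4). The logarithm is nonnegative, and (6.3) follows.
- If $\bar y=\sqrt2$, then $\Delta/b\to-e_0(0)=2\sqrt2$, so $G\to+\infty$.

This proves (6.3).

### Step 5. The error near $P$

Put $v=y-x_P$ and $I=\int v^2d\nu=\int(x-x_P)^2d\nu$. Integrating the orbit equation gives $\int(y-x_P)(y-x_Q)\,d\nu=0$. That is,
$$\int v\,d\nu=\frac I{x_Q-x_P}=\Big(\frac13+O(b)\Big)I. \tag{6.5}$$

Let $V=\{z\in K:|y+1|<\frac1{10}\}$. Let $\varsigma=dy/dx$ be the slope of $E^u$, which is bounded on $V$, and put $\zeta=(\varsigma-\varsigma(P))\mathbf 1_V$. Subscripts $0$ and $-1$ will denote values at $z$ and $f^{-1}z$.

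On $V\cap fV$ we have $\varsigma_0=1/(2y_0-b\varsigma_{-1})$. Off this set, $|v_0|+|v_{-1}|\ge\frac1{20}$. Hence everywhere on $K$,
$$\zeta_0=O(|v_0|+|v_{-1}|+b|\zeta_{-1}|),\qquad\zeta_0=k_1v_0+bk_2\zeta_{-1}+O(v_0^2+v_{-1}^2+\zeta_{-1}^2),$$
with bounded constants $k_1,k_2$. By invariance of $\nu$, the first relation gives $\int\zeta^2d\nu=O(I)$. The second, with (6.5), then gives $\int\zeta\,d\nu=O(I)$.

On $V\cap fV$, the function $G$ is analytic in $(y_0,y_{-1},\varsigma_{-1},b)$. By (6.4) it equals $\Psi(y_0)+bG_1$, with $G_1$ bounded in $C^2$. So $(G_1-G_1(P))\mathbf 1_{V\cap fV}$ is a bounded linear form in $(v_0,v_{-1},\zeta_{-1})$ plus $O(v_0^2+v_{-1}^2+\zeta_{-1}^2)$. Its integral is therefore $O(I)$.

The complement of $V\cap fV$ has measure $O(I)$, and there we use (6.3). Together these give
$$\int(G-G(P))\,d\nu\ge\int(\Psi(y)-\Psi(x_P))\,d\nu-o(1)\,I. \tag{6.6}$$

### Step 6. Conclusion

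By (6.5), the polynomial part of $\Psi$ contributes $\frac1{16}\big((1-2x_P)\int v\,d\nu-I\big)=O(b)I$ to the right side of (6.6).

With $d=\sqrt2-y$ we have $\Phi=\frac18(d^{-1}+\sqrt2\,d^{-2})$, so $\Phi$ is convex for $y<\sqrt2$. Also $\Phi(-1)=0.0821\ldots$ and $\Phi'(-1)=0.0465\ldots$. For small $b$, the tangent line to $\Phi$ at $x_P$ therefore stays below $0.23$ for $y\le2.01$, whereas $\Phi>0.28$ on $(\sqrt2,2.01]$. Hence on $K$,
$$\min(\Phi(y),1)\ge\Phi(x_P)+\Phi'(x_P)\,v .$$
By (6.2), (6.5) and (6.6),
$$\Lambda_\nu-\log|\lambda_P|\ge b\Big(\frac{\Phi'(-1)}3-o(1)\Big)I\ge\frac{bI}{100}$$
for small $b$. Only $\delta_P$ has $I=0$, so it is the unique minimizer.

Finally, compare an equilibrium measure $\nu_t$ (these exist by [T]) with $\delta_P$. This gives $t(\Lambda_{\nu_t}-\log|\lambda_P|)\le h_{\nu_t}(f)\le\log2$. The stated bound and the convergence $\nu_t\to\delta_P$ follow. ∎
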